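\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fqt}{\mathbb{F}_{q^t}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Clubs and linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(n-2)$-clubs of rank $n$ in $\PG(1,q^n)$ were classified by Napolitano, Polverino, Santonastaso and Zullo, using a structure result for critical pairs of subspaces. We give a short proof of their classification which needs only elementary linear algebra. The club condition provides a linear form on $\fqn$, and all the parameters of the classification are read off from this form. The same form shows that the $\GL(2,q^n)$-classes of subspaces defining $(n-2)$-clubs correspond to the orbits of $\PGL(2,q)$ on $\fqn\setminus\fq$. We also find an explicit linearized polynomial for each class.
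\end{abstract}

\maketitle

\section{Introduction}

Linear sets give a common language to many questions on blocking sets, arcs, semifields and rank metric codes; see the surveys \cite{LV,Pol}. This note concerns the linear sets of a projective line in which a single point has weight $i>1$. They are called $i$-\emph{clubs}, and they go back to the work of Fancsali and Sziklai \cite{FS} on partial spreads. De Boeck and Van de Voorde \cite{DV} showed that for $q=2$ the $i$-clubs of rank $n$ in $\PG(1,q^n)$ correspond to translation KM-arcs. They also constructed $(n-2)$-clubs for every $q$, and classified them for $q=2$. The classification for arbitrary $q$ is the main result of Napolitano, Polverino, Santonastaso and Zullo in \cite{NPSZ}. For later work on clubs and their use in coding theory, see \cite{MSZ,MNV}.

The proof in \cite{NPSZ} is the only one we know for arbitrary $q$. It attaches to a club an $(n-2)$-dimensional subspace $S$ of $\fqn$ and an element $b$, and it locates the points of weight two by an elimination in coordinates. It then separates cases according to $\dim(S+bS)$. The shape of $S$ comes from \cite[Lemma 3.1]{NPSZmin}, which extends a step in the linear Vosper theorem of Bachoc, Serra and Z\'emor \cite[Lemma 4]{BSZ}. That lemma is proved by induction along the chain $S\supseteq S\cap bS\supseteq\cdots$, and its alternatives are then sorted by divisibility arguments.

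\medskip

In this paper we start from the observation that, for a club, some nonzero linear form $\varphi$ vanishes on $S+bS$. Since $S$ has codimension two, it is then \emph{equal} to the set of solutions of $\varphi(x)=\varphi(bx)=0$. The classification follows by solving one linear system. This argument uses no induction and no result on critical pairs, and it treats all the degrees of $b$ at once. It proves the full statements of \cite[Theorem 3.6 and Corollary 3.7]{NPSZ}, with one exponent in the latter corrected (see Remark \ref{rk:exponent}). Throughout, we use the numbering of the arXiv version of \cite{NPSZ}.

\medskip

The paper is organized as follows. Section \ref{sec:prel} fixes the notation and contains the only algebraic lemma we need. Section \ref{sec:class} proves the classification. The next two sections are complements, on which that proof does not depend. In Section \ref{sec:equiv} we decide when two subspaces defining $(n-2)$-clubs are equivalent, and in Section \ref{sec:pol} we give their polynomial form.

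\section{Preliminaries}\label{sec:prel}

Let $q$ be a prime power and let $n\geq 4$. Dimensions, spans and linear forms are taken over $\fq$ unless another field is indicated.

\subsection{Linear sets and clubs}

A $k$-dimensional $\fq$-subspace $U$ of $\fqn^2$ defines the \emph{linear set}
\[ L_U=\{\langle u\rangle_{\fqn}\colon u\in U\setminus\{0\}\}\subseteq\PG(1,q^n) \]
of \emph{rank} $k$. The \emph{weight} of a point $P$ is $\dim(U\cap P)$. We call $L_U$ an $(n-2)$-\emph{club} if it has rank $n$, one of its points (the \emph{head}) has weight $n-2$, and its other points have weight one. The group $\GL(2,q^n)$ preserves ranks and weights. We put $P_\infty=\langle(1,0)\rangle_{\fqn}$.

\subsection{Algebraic preliminaries}

In the following, $\langle 1,b,\ldots,b^{t-3}\rangle$ means $\{0\}$ when $t=2$.

\begin{lemma}\label{lem:form}
Let $b\in\fqn\setminus\fq$, with $\fq(b)=\fqt$, and let $S$ be an $(n-2)$-dimensional subspace of $\fqn$. Suppose that a nonzero linear form $\varphi\colon\fqn\to\fq$ vanishes on $S+bS$. Then there are an $\fqt$-subspace $\overline S$, of dimension $n/t-1$ over $\fqt$, and $c\in\fqn^*$ such that $c\fqt\cap\overline S=\{0\}$ and
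\begin{equation}\label{eq:shape}
S=\overline S\oplus c\langle 1,b,\ldots,b^{t-3}\rangle,\qquad
\ker\varphi=\overline S\oplus c\langle 1,b,\ldots,b^{t-2}\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The forms $\varphi_i(x)=\varphi(b^ix)$, for $0\leq i\leq t-1$, are linearly independent, because a nontrivial combination of them is $x\mapsto\varphi(\lambda x)$ with $\lambda\neq0$. Hence $S=\ker\varphi_0\cap\ker\varphi_1$, by dimension, and the map
\[ \Phi=(\varphi_0,\ldots,\varphi_{t-1})\colon\fqn\to\fq^t \]
is onto. Put $\overline S=\ker\Phi$ and choose $c$ with $\Phi(c)=(0,\ldots,0,1)$.

The set $\overline S=\{x\colon\varphi(x\fqt)=0\}$ is an $\fqt$-subspace of $\fq$-dimension $n-t$. It does not contain $c$, so $c\fqt\cap\overline S=\{0\}$. Since $\varphi(cb^i)=0$ for $0\leq i\leq t-2$, each right-hand side in \eqref{eq:shape} is contained in the corresponding left-hand side. The dimensions agree, so equality holds.
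\end{proof}

\begin{remark}
The shape of $S$ in \eqref{eq:shape} is the codimension two case of \cite[Lemma 3.1]{NPSZmin}, where $\overline S$ arises as the last term of a chain of intersections. Only the derivation above is different. Duality is a familiar tool in this area \cite{BSZ,NPSZmin}, and the $(n-1)$-clubs are classified in \cite[Theorem 2.3]{DV} by writing a hyperplane as the kernel of a trace form.
\end{remark}

\section{Classification of $(n-2)$-clubs}\label{sec:class}

For a subspace $S$ of $\fqn$ and elements $a\in\fqn$ and $b\in\fqn\setminus\fq$, define
\[ U(S,a,b)=(S\times\{0\})\oplus\langle(0,1),(a,b)\rangle . \]
If $1\in S$, we may replace $(0,1)$ by $(1,1)$, so that
\begin{equation}\label{eq:old}
U(S,a,b)=\{(s+\alpha+\beta a,\alpha+\beta b)\colon s\in S,\ \alpha,\beta\in\fq\}.
\end{equation}
These are the subspaces considered in \cite{NPSZ}.

We begin with their weights, first found in \cite[Theorem 3.2 and Corollary 3.3]{NPSZ}. It is enough to test two vectors, as is done for product subspaces in \cite[Theorem 3.4]{NPSZmin}.

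\begin{proposition}\label{prop:weights}
Let $U=U(S,a,b)$, with $\dim S=h\geq1$. Then $P_\infty$ has weight $h$, and every other point has weight at most two. The number of points of weight two different from $P_\infty$ is
\[ N=\begin{cases} 0 & \text{if } a\notin S+bS,\\ q^{2h-\dim(S+bS)} & \text{if } a\in S+bS,\end{cases} \]
and $|L_U|=q^{h+1}+q^h-qN+1$.
\end{proposition}

\begin{proof}
The second projection maps $U$ onto $\langle1,b\rangle$, with kernel $U\cap P_\infty=S\times\{0\}$. So the vectors of $U$ on a point $\langle(m,1)\rangle_{\fqn}$ have the form $(my,y)$ with $y\in\langle1,b\rangle$. The weight of this point is therefore at most two. It equals two exactly when $(m,1)$ and $(mb,b)$ both lie in $U$, that is, when
\[ m\in S\quad\text{and}\quad bm\in a+S. \]
These $m$ form a fibre of the linear map $S\to\fqn/S$, $m\mapsto bm+S$, whose image is $(S+bS)/S$. This gives $N$.

Counting the vectors of $U$ outside $P_\infty$, we get
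\[ q^{h+2}-q^h=(q-1)(|L_U|-1-N)+(q^2-1)N, \]
which gives $|L_U|$.
\end{proof}

\begin{lemma}\label{lem:coord}
Let $L_W$ have rank $n$ and a point $P$ of weight $n-2$. Then $W$ is $\GL(2,q^n)$-equivalent to some $U(S,a,b)$ with $\dim S=n-2$ and $1\in S$.
\end{lemma}

\begin{proof}
Take a nonzero $v\in W\cap P$ and any $w\in W\setminus P$, and use coordinates in which $v=(1,0)$ and $w=(0,1)$. Then $W\cap P=S\times\{0\}$ with $1\in S$. The second projection of $W$ has dimension two and contains $1$, so it is $\langle1,b\rangle$ for some $b\notin\fq$. Any $(a,b)\in W$ gives $W=U(S,a,b)$.
\end{proof}

We can now describe all the linear sets of rank $n$ with a point of weight $n-2$. The next statement is \cite[Theorem 3.6]{NPSZ}, without the assumptions $1\in S$ and $a\notin S$ made there.

\begin{theorem}\label{th:cases}
Let $U=U(S,a,b)$, with $\dim S=n-2$ and $\fq(b)=\fqt$, and let $N$ be as in Proposition \ref{prop:weights}. Then $L_U$ is an $(n-2)$-club if and only if $a\notin S+bS$. Moreover, exactly one of the following holds.
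\begin{enumerate}[(1)]
\item $\dim(S+bS)=n$. Then $N=q^{n-4}$ and $|L_U|=q^{n-1}+q^{n-2}-q^{n-3}+1$.
\item $\dim(S+bS)=n-1$. If $a\in S+bS$, then $N=q^{n-3}$ and $|L_U|=q^{n-1}+1$. For some $c\in\fqn^*$, either
\begin{itemize}
\item[(2.1)] $t=n$ and $S=c\langle1,b,\ldots,b^{n-3}\rangle$; or
\item[(2.2)] $3\leq t\leq n-3$, $n=t(\ell+1)$ and $S=\overline S\oplus c\langle1,b,\ldots,b^{t-3}\rangle$, where $\overline S$ is an $\ell$-dimensional $\fqt$-subspace with $c\fqt\cap\overline S=\{0\}$.
\end{itemize}
\item $\dim(S+bS)=n-2$. Then $t=2$, $n$ is even, and for each $\gamma$ with $\F_{q^2}(\gamma)=\fqn$ there is $c\in\fqn^*$ such that $S=c\langle1,\gamma,\ldots,\gamma^{n/2-2}\rangle_{\F_{q^2}}$. If $a\in S$, then $|L_U|=q^{n-2}+1$ and all the points of $L_U\setminus\{P_\infty\}$ have weight two.
\end{enumerate}
If $n$ is prime, then (2.2) and (3) do not occur.
\end{theorem}

\begin{proof}
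The club criterion and all the counts come from Proposition \ref{prop:weights} with $h=n-2$. If $S+bS\neq\fqn$, apply Lemma \ref{lem:form} to a nonzero form $\varphi$ vanishing on $S+bS$.

For $t\geq3$, \eqref{eq:shape} gives $S+bS=\ker\varphi$, and we are in Case (2). Here either $t=n$ and $\overline S=\{0\}$, or $n\geq 2t\geq t+3$.

For $t=2$, \eqref{eq:shape} says that $S=\overline S$ is an $\F_{q^2}$-hyperplane. So $S+bS=S$, and we are in Case (3). The $n/2-1$ hyperplanes $\gamma^{-i}S$, for $0\leq i\leq n/2-2$, have a common element $c\neq0$, and the elements $c\gamma^i$ then form an $\F_{q^2}$-basis of $S$.

Finally, $t>1$ divides $n$, so $t=n$ when $n$ is prime.
\end{proof}

The classification itself, \cite[Corollary 3.7]{NPSZ}, does not even need this division into cases.

\begin{theorem}\label{th:main}
A linear set of rank $n$ in $\PG(1,q^n)$ is an $(n-2)$-club if and only if it is $\PGL(2,q^n)$-equivalent to some $L_U$ with
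\[ U=\left\{\left(\overline s+\sum_{i=0}^{t-3}cx_ib^i+\alpha+\beta a,\ \alpha+\beta b\right)\colon \overline s\in\overline S,\ x_i,\alpha,\beta\in\fq\right\}, \]
where $n=t(\ell+1)$, $t\geq2$, $\ell\geq0$, $a,b,c\in\fqn^*$, and
\begin{enumerate}[(i)]
\item $\fq(b)=\fqt$;
\item $\overline S$ is an $\ell$-dimensional $\fqt$-subspace of $\fqn$ with $c\fqt\cap\overline S=\{0\}$;
\item $1\in\overline S\oplus c\langle1,b,\ldots,b^{t-3}\rangle$;
\item $a\notin\overline S\oplus c\langle1,b,\ldots,b^{t-2}\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:coord} and Proposition \ref{prop:weights}, an $(n-2)$-club is equivalent to some $L_{U(S,a,b)}$ with $\dim S=n-2$, $1\in S$ and $a\notin S+bS$. Choose a linear form $\varphi$ with $\varphi(S+bS)=0$ and $\varphi(a)=1$. Lemma \ref{lem:form} gives $\overline S$ and $c$ satisfying (i) and (ii). By \eqref{eq:shape}, conditions (iii) and (iv) say that $1\in S$ and $\varphi(a)\neq0$. By \eqref{eq:old}, $U(S,a,b)$ has the required form.

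Conversely, assume (i)--(iv) and put $S=\overline S\oplus c\langle1,b,\ldots,b^{t-3}\rangle$. Then $\dim S=n-2$, and $U=U(S,a,b)$ by (iii) and \eqref{eq:old}. The subspace in (iv) contains $S+bS$, so $L_U$ is an $(n-2)$-club by Proposition \ref{prop:weights}.
\end{proof}

\begin{remark}\label{rk:exponent}
In the arXiv version of \cite[Corollary 3.7]{NPSZ}, condition (iii) has $b^{t-2}$ in place of $b^{t-3}$. Our condition implies that one, so the ``only if'' part as printed there follows from Theorem \ref{th:main}.

The ``if'' part needs the exponent $t-3$, which matches the assumption $1\in S$ in \cite[Theorem 3.6]{NPSZ}. Indeed, $t=n$, $c=b^{2-n}$ and $a=b$ satisfy the printed conditions. But then $U$ contains $(1,1)$ and $(b,b)$, so $L_U$ has a second point of weight greater than one.
\end{remark}

\section{Equivalence of clubs}\label{sec:equiv}

In \cite[Theorem 4.4]{NPSZ} it is shown that subspaces arising from different cases among (2.1), (2.2) and (3) are inequivalent. We now use the form $\varphi$ to obtain a complete invariant.

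Let $L_W$ be an $(n-2)$-club with head $P$. The image of $W$ in the one-dimensional $\fqn$-space $\fqn^2/P$ has dimension two over $\fq$. If $(w,bw)$ is an $\fq$-basis of this image, we call $b$ a \emph{parameter} of $W$. Changing the basis shows that the parameters of $W$ form one orbit of $\PGL(2,q)$, acting on $\fqn\setminus\fq$ by fractional linear maps.

Write $\Tr=\Tr_{q^n/q}$. For $b\in\fqn\setminus\fq$, define the $n$-dimensional subspace
\[ U_b=\{(x,\alpha+b\Tr(x))\colon \alpha\in\fq,\ x\in\fqn,\ \Tr(bx)=0\}. \]
For $q=2$, similar pairs of trace conditions describe the KM-arcs in \cite[Section 4]{DV}.

\begin{theorem}\label{th:equiv}
For each $b\in\fqn\setminus\fq$, the subspace $U_b$ defines an $(n-2)$-club and has parameter $b$. Every subspace with these two properties is $\GL(2,q^n)$-equivalent to $U_b$.

Hence two subspaces defining $(n-2)$-clubs, with parameters $b$ and $b'$, are $\GL(2,q^n)$-equivalent if and only if $b'\in\PGL(2,q)\cdot b$. They are $\GammaL(2,q^n)$-equivalent if and only if $b'\in\PGL(2,q)\cdot b^\rho$ for some $\rho\in\mathrm{Aut}(\fqn)$.
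\end{theorem}

\begin{proof}
We have $U_b=U(S,a,b)$, where $S=\{x\colon\Tr(x)=\Tr(bx)=0\}$ and $a$ is any element with $\Tr(a)=1$ and $\Tr(ba)=0$. The trace vanishes on $S+bS$ but not at $a$, so $U_b$ defines an $(n-2)$-club. Its parameter is $b$.

Now let $W$ define an $(n-2)$-club with parameter $b$, and let $\fq(b)=\fqt$. In the proof of Lemma \ref{lem:coord}, choose $w$ so that $(w,bw)$ is a basis of the image of $W$ modulo the head. Then we may assume that $W=U(S,a,b)$, with $a\notin S+bS$. Take a form $\varphi$ with $\varphi(S+bS)=0$ and $\varphi(a)=1$. We claim that we can also arrange $\varphi(ba)=0$.
\begin{itemize}
\item If $t=2$, then $S=bS$ is an $\F_{q^2}$-subspace by Lemma \ref{lem:form}. So $a$ and $ba$ are independent modulo $S$, and we can choose $\varphi$ with $\varphi(ba)=0$.
\item If $t\geq3$, the forms $\varphi_0,\varphi_1,\varphi_2$ in the proof of Lemma \ref{lem:form} are independent. So some $\lambda\in S$ has $\varphi(b^2\lambda)=-\varphi(ba)$. The map $(x,y)\mapsto(x+\lambda y,y)$ sends $W$ to $U(S,a',b)$, where $a'=a+\lambda b$ satisfies $\varphi(a')=1$ and $\varphi(ba')=0$. We replace $a$ by $a'$.
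\end{itemize}
Write $\varphi(x)=\Tr(dx)$, with $d\neq0$. The map $(x,y)\mapsto(dx,y)$ sends $S\times\{0\}$, $(0,1)$ and $(a,b)$ into $U_b$. By dimension, it sends $W$ onto $U_b$.

Finally, a linear equivalence maps head to head, so it preserves parameters, while a field automorphism $\rho$ changes $b$ into $b^\rho$. The last two assertions follow.
\end{proof}

\begin{corollary}
The number of $\GL(2,q^n)$-classes of subspaces defining $(n-2)$-clubs is
\[ \frac{q^{n-1}-1}{q^2-1}\ \text{ if $n$ is odd},\qquad 1+\frac{q^{n-1}-q}{q^2-1}\ \text{ if $n$ is even}. \]
\end{corollary}

\begin{proof}
A fixed point of a nontrivial element of $\PGL(2,q)$ has degree at most two over $\fq$. So the elements of $\fqn$ of degree at least three lie in orbits of size $q^3-q$. The elements of degree two exist only for even $n$, and they form a single orbit.
\end{proof}

\section{Polynomials defining clubs}\label{sec:pol}

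The polynomials for $(n-2)$-clubs in \cite[Theorem 5.4]{NPSZ} are expressed through an auxiliary dual basis. They can be chosen to depend on $b$ alone.

\begin{theorem}
For $b\in\fqn\setminus\fq$, let
\[ p_b(x)=\Tr(x)+(1+b)\Tr(bx). \]
The graph $\{(x,p_b(x))\colon x\in\fqn\}$ defines an $(n-2)$-club. Every subspace defining an $(n-2)$-club is $\GL(2,q^n)$-equivalent to one of these graphs.
\end{theorem}

\begin{proof}
The map $p_b$ has image $\langle1,b\rangle$, so $P_\infty$ has weight $n-2$. If a point $\langle(m,1)\rangle_{\fqn}$ had weight greater than one, then $p_b(m)=1$ and $p_b(bm)=b$. Compare coefficients with respect to $(1,b)$. The first equation gives $\Tr(bm)=0$, while the second gives $\Tr(b^2m)=1$ and $\Tr(bm)=-1$, a contradiction. So the graph defines an $(n-2)$-club with parameter $b$, and Theorem \ref{th:equiv} applies.
\end{proof}

\section{Conclusions and open problems}

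An $(n-2)$-club is governed by one linear form and one element $b$, and only the $\PGL(2,q)$-orbit of $b$ matters up to linear equivalence. Two questions are left open by this approach.
\begin{itemize}
\item For an $(n-3)$-club, the image of the defining subspace modulo the head has dimension three. Which three-dimensional subspaces occur? This is the next case of the classification problem raised in \cite{NPSZ}.
\item Theorem \ref{th:equiv} concerns subspaces. Can two $\GammaL(2,q^n)$-inequivalent subspaces $U_b$ and $U_{b'}$ define equivalent point sets?
\end{itemize}

\end{document}
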